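# The sharp regularity threshold for the periodic NLS equation with intensity-dependent dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the nonlinear Schrödinger equation with intensity-dependent dispersion on a periodic domain. We prove local well-posedness for large data in $H^s_{\rm per}$ for every $s\ge 4/3$, with Hölder dependence in the energy norm. The exponent is sharp. For $s<4/3$, and in particular in the energy space, the flow has no Hölder modulus of continuity, however short the time and however many derivatives are lost. Both results are governed by one four-wave resonance between frequencies of sizes $\lambda$ and $\lambda^2$.

## 1. Introduction

We consider the quasilinear Schrödinger equation
$$
iu_t+a(|u|^2)u_{xx}+f(|u|^2)u=0,\qquad x\in\mathbb T_L=\mathbb R/L\mathbb Z, \tag{1.1}
$$
where $a>0$ and $f$ are smooth real functions on $[0,R^2)$. The main example is the *NLS–IDD equation*, for which $a(z)=1-z$, $f(z)=z$ and $R=1$.

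### 1.1. Background and motivations

Equation (1.1) conserves the energy and the mass,
$$
H(u)=\int_{\mathbb T_L}\big(|u_x|^2-V(|u|^2)\big)dx,\qquad Q(u)=\int_{\mathbb T_L}\Phi(|u|^2)\,dx,
$$
where $V'=f/a$, $\Phi'=1/a$ and $V(0)=\Phi(0)=0$. Kevrekidis, Pelinovsky and Ross [1] characterized the solitary waves of the NLS–IDD equation that minimize $H$ locally at fixed $Q$. Natali, Pelinovsky and Wang [2] did the same for periodic waves. Both papers point out that a dynamical interpretation of their results calls for well-posedness in $H^1$, which was not available.

On the line, Marzuola, Metcalfe and Tataru [3] proved local well-posedness in $H^s$ for $s>2$. Ifrim and Tataru [4] reached $s>1$ for small data, with a Lipschitz bound for differences in $L^2$. On the circle the known thresholds are much higher. Feola and Iandoli [5] treated Hamiltonian quasilinear equations for large $s$, and Iandoli [6] obtained $s>7/2$. For the related Euler–Korteweg system, Berti, Maspero and Murgante [7] obtained $s>5/2$.

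*The purpose of this work is to locate the threshold on the circle.* It is $s=4/3$. It lies strictly above the energy space, and strictly above the threshold on the line.

### 1.2. Main results

For $0<r<R$ and $M>0$, let
$$
\mathcal B=\{u_0\in H^{4/3}_{\rm per}:\ \|u_0\|_{L^\infty}\le r,\ \|u_0\|_{H^{4/3}}\le M\}.
$$

**Theorem 1.1.** *There are $T,C>0$, depending only on $r$, $M$ and the equation, with the following properties.*

1. *Every smooth $u_0\in\mathcal B$ generates a smooth solution of (1.1) on $[-T,T]$.*
2. *For every $s\ge 4/3$, the map $u_0\mapsto u$ extends uniquely to a continuous map from $\mathcal B\cap H^s_{\rm per}$ to $C([-T,T];H^s_{\rm per})$. The extension solves (1.1) and conserves $H$ and $Q$.*
3. *For all $u_0,\tilde u_0\in\mathcal B$ and $|t|\le T$,*
$$
\|u(t)-\tilde u(t)\|_{H^{-1}}\le C\|u_0-\tilde u_0\|_{H^1},\qquad 
\|u(t)-\tilde u(t)\|_{H^{1}}\le C\|u_0-\tilde u_0\|_{H^1}^{1/7}. \tag{1.2}
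$$

The next theorem shows that no estimate of this type holds below $4/3$.

**Theorem 1.2.** *Let $1\le s<4/3$, and let $u_*\in(0,R)$ be a constant with $(\sqrt a)''(u_*^2)\neq0$. For every $k\in\mathbb N$ and $\alpha>0$, there are times $t_n\to0$ and smooth solutions $u_n,\tilde u_n$ of (1.1) on $[0,t_n]$ such that $u_n(0),\tilde u_n(0)\to u_*$ in $H^s_{\rm per}$ and*
$$
\frac{\|u_n(t_n)-\tilde u_n(t_n)\|_{H^{-k}}}{\|u_n(0)-\tilde u_n(0)\|_{H^k}^{\alpha}}\to\infty .
$$
*The $H^s$ distance of both solutions to $\{e^{i\theta}u_*:\theta\in\mathbb R\}$ tends to zero uniformly on $[0,t_n]$.*

For the NLS–IDD equation, every $u_*\in(0,1)$ satisfies the hypothesis. This gives the following conclusion.

**Corollary 1.3.** *For every period $L$ and $s\ge1$, the local flow of the NLS–IDD equation is Hölder continuous in the energy norm on small balls of $H^s_{\rm per}$ if and only if $s\ge4/3$.*

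**Remark 1.4.** The constant waves $\sqrt\omega\, e^{i\omega t}$ of the NLS–IDD equation are energetically stable below the bifurcation frequency $\omega_L$ of [2]. Theorem 1.2 applies in every $H^1_{\rm per}$ neighbourhood of them.

**Remark 1.5.** Theorem 1.1 is local in time, and rough solutions are unique as limits of smooth ones, as in [4]. Theorem 1.2 is ill-posedness in the Hölder sense used by Métivier [8]. It does not exclude a flow on $H^1_{\rm per}$ that is merely continuous, and we leave that question open.

### 1.3. Methodology and organization of the paper

In Section 2 we flatten the dispersion by changing the space and time variables, as in [4, 9, 10]. One quasilinear term survives, a nonlocal drift. We then use a gauge transformation [11] and Strichartz estimates on frequency-dependent time intervals [12, 13].

The drift couples waves of frequencies $\lambda$ and $1-\lambda$ to waves of frequencies $\nu$ and $\nu+1$. This interaction is resonant when $\nu\approx\lambda^2$. For $H^s$ data its rate is
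$$
\lambda\cdot\lambda^{1-s}\nu^{1-s}=\lambda^{4-3s}.
$$

Section 3 contains the main estimate. We reduce the energy identity for the adjoint linearized equation to a single quartic term. We bound this term as an endpoint Young integral in time [14], using a short-time bilinear estimate of the kind found in [15]. Theorem 1.1 follows in Section 4.

In Section 5 we show that the resonance is unstable. The limiting amplitude equations resemble those of a free-electron laser [16]. We pass from high-order approximate solutions to exact ones in the manner of Grenier [17], using the estimate of Section 3.

## 2. Reformulation and a priori estimates

Section 2.1 collects standard tools. Section 2.2 introduces the new variables, and Section 2.3 bounds smooth solutions.

### 2.1. Preliminary facts

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, we write $\|\cdot\|_p$ for the $L^p$ norm, $\langle v\rangle$ for the mean, and $\partial^{-1}v$ for the mean-zero primitive of $v-\langle v\rangle$. The Littlewood–Paley projections are $P_\lambda$, $\lambda=1,2,4,\dots$, and $P_1$ contains the zero frequency.

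*Smooth solutions.* For large $k$, every $u_0\in H^k_{\rm per}$ with $\|u_0\|_\infty\le r<R$ generates a unique local solution in $C_tH^k_{\rm per}$. Its lifespan is bounded below in terms of $r$ and $\|u_0\|_{H^k}$. This is the theorem of [5] for elliptic Hamiltonian equations. It applies in the canonical variable $u\sqrt{\Phi(|u|^2)/|u|^2}$, after $a$ and $f$ are modified outside a neighbourhood of $[0,r^2]$.

*Short-time estimates.* If $|I|\lesssim1/\lambda$, the semiclassical dispersive estimate of [12] gives
$$
\|e^{i\tau\partial^2}P_\lambda v\|_{L^4(I;L^\infty)}\lesssim\|v\|_2. \tag{2.1}
$$
If $v_1$ and $v_2$ have spectra in $[\lambda/8,8\lambda]$ and $[-8\lambda,-\lambda/8]$, then also
$$
\|e^{i\tau\partial^2}v_1\; e^{i\tau\partial^2}v_2\|_{L^2(I\times\mathbb T)}\lesssim\lambda^{-1/2}\|v_1\|_2\|v_2\|_2. \tag{2.2}
$$
Indeed, for fixed $\xi_1+\xi_2$ the time frequencies $\xi_1^2+\xi_2^2$ are separated by $\gtrsim\lambda$, so Ingham's inequality applies.

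*Weighted norms.* Let $\omega_\lambda=\lambda^\sigma\kappa_\lambda$, where $\kappa_1=1$ and $1\le\kappa_{2\lambda}/\kappa_\lambda\le2^{1/10}$. Set $\|v\|_\omega^2=\sum\omega_\lambda^2\|P_\lambda v\|_2^2$. The paraproduct decomposition [18, Chapter 2] gives, for $\sigma>0$,
$$
\begin{aligned}
\|v_1v_2\|_\omega&\lesssim\|v_1\|_\infty\|v_2\|_\omega+\|v_2\|_\infty\|v_1\|_\omega,\\
\Big(\sum\omega_\lambda^2\|[P_\lambda,N\partial]v\|_2^2\Big)^{1/2}&\lesssim\|N_y\|_\infty\|v\|_\omega+\|v\|_\infty\|N_y\|_\omega .
\end{aligned} \tag{2.3}
$$
For $\sigma>-1/2$ it gives
$$
\|v_1v_2\|_\omega\lesssim\|v_1\|_{H^1}\|v_2\|_\omega+\|\partial v_1\|_{\omega/\sqrt\lambda}\|v_2\|_2. \tag{2.4}
$$

### 2.2. Flattening the dispersion

With $a$ evaluated at $|u|^2$, define
$$
\rho=\sqrt a,\qquad \beta=\frac{a'}{a}\,u,\qquad G=-2\frac{(\sqrt a)''}{\sqrt a}\,\bar u^2 .
$$
Then
$$
(\log\rho)_{\bar u}=\tfrac12\beta,\qquad \beta_u\in\mathbb R,\qquad \beta_{\bar u}+\tfrac12\beta^2=-\bar G. \tag{2.5}
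$$
For a smooth solution $u$, introduce $y\in\mathbb T$ and $\tau$ by
$$
y_x=\frac1{\ell\rho},\qquad d\tau=\frac{dt}{\ell^2},\qquad \ell(t)=\frac1{2\pi}\int_0^L\frac{dx}{\rho}.
$$
With $q=u_y$ and $Y=\ell^2y_t$, equation (1.1) becomes
$$
u_\tau+Yq=iq_y-i\,{\rm Re}(\bar\beta q)\,q+i\ell^2fu .
$$
Differentiate $y_x$ in $t$ and use (2.5). Up to a function of time, we obtain
$$
Y_y={\rm Im}(\bar\beta q_y)-{\rm Re}(\bar\beta q)\,{\rm Im}(\bar\beta q)=\partial_y{\rm Im}(\bar\beta q)+{\rm Im}(Gq^2).
$$
We take $y=0$ at $(t,x)=(0,0)$, and move the origin of $y$ so that $Y={\rm Im}(\bar\beta q)+N$, where
$$
N=\Pi\,\partial^{-1}{\rm Im}(Gq^2),\qquad \Pi v=v-\frac{\langle\rho v\rangle}{\langle\rho\rangle}.
$$
The result is the closed equation
$$
u_\tau=\mathcal V(u):=iu_{yy}-Nq-i\beta|q|^2+i\ell^2fu,\qquad \ell=\frac{L}{2\pi\langle\rho\rangle}. \tag{2.6}
$$
The energy becomes $H=\int(\ell^{-1}\rho^{-1}|q|^2-\ell\rho V)\,dy$. Every smooth $u(y)$ with $\|u\|_\infty<R$ comes from a smooth datum for (1.1), so $dH(u)\mathcal V(u)=0$ identically.

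The old variable $x=X(\tau,y)$ satisfies $X_y=\ell\rho$ and $X_\tau=-YX_y$. Since $\langle\rho N\rangle=0$,
$$
\frac d{d\tau}\Big\langle X-\frac{Ly}{2\pi}\Big\rangle=-\ell\,\langle\rho\,{\rm Im}(\bar\beta q)\rangle. \tag{2.7}
$$
Composition with $X$ or its inverse is bounded on $H^\sigma$ for $0\le\sigma\le2$, with bounds depending on $\|u\|_\infty$ and $\|u\|_{H^1}$. For fixed origins, the correspondence $u(x)\leftrightarrow u(y)$ is a homeomorphism in $H^s$ for every $s\ge1$. This holds because $H^{s+1}$ diffeomorphisms form a topological group acting continuously on $H^s$ [19].

### 2.3. Estimates for smooth solutions

Until the end of Section 3, $u$ is a smooth solution of (2.6) with
$$
\|u(\tau)\|_\infty\le r<R,\qquad \|u(\tau)\|_{H^{4/3}}\le M. \tag{2.8}
$$
Constants may depend on $r$ and $M$. They stay bounded if $f$ is multiplied by a number in $[0,1]$. Note that $\|q\|_6+\|N\|_{H^1}\lesssim1$. Set
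$$
m(\tau)=1+\sum_\lambda\|P_\lambda q(\tau)\|_\infty .
$$
By (2.6) and (2.3),
$$
q_\tau-iq_{yy}=g_y,\qquad \|g\|_{H^{1/3}}\lesssim m. \tag{2.9}
$$

**Lemma 2.1.** *If $|J|\le1$, then $\|m\|_{L^4(J)}\lesssim1$.*

*Proof.* On an interval $I$ with $|I|\le1/\lambda$, Duhamel's formula and (2.1) give
$$
\|P_\lambda q\|_{L^4(I;L^\infty)}\lesssim\lambda^{-1/3}\big(1+\lambda^{1/4}\|m\|_{L^4(I)}\big).
$$
Summing fourth powers over at most $\lambda$ such intervals gives
$$
\|P_\lambda q\|_{L^4(J;L^\infty)}\lesssim\lambda^{-1/12}\big(1+\|m\|_{L^4(J)}\big).
$$
Use this for $\lambda>\lambda_0$ and Bernstein's inequality for $\lambda\le\lambda_0$. For large $\lambda_0$, the term containing $m$ is absorbed. ∎

Define
$$
\Gamma=-\tfrac12\log\rho+\tfrac i2\partial^{-1}{\rm Im}(\bar\beta q),\qquad \vartheta=\tfrac12\langle{\rm Im}(\bar\beta q)\rangle,\qquad \psi=e^\Gamma q,
$$
$$
\mathcal L=\partial_\tau-i\partial_y^2+(N+2\vartheta)\partial_y .
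$$
Then $\Gamma_y=-\frac12\beta\bar q-i\vartheta$ and $|e^\Gamma|^2=1/\rho$.

A *coefficient* is a smooth function of $u$, $e^\Gamma$, $\ell$ and $\vartheta$. Let $p_j$ denote a polynomial of degree at most $j$ in $q,\bar q$ with such coefficients. A *regular term* is a sum of expressions $p_2$, $Np_1$, $\partial^{-1}p_3$ and $\langle p_3\rangle$. It is $O(m^2)$ in $L^\infty$.

**Lemma 2.2.** *The functions $\mathcal L\Gamma-i\beta\bar q_y$ and $\mathcal L\bar\Gamma$ are regular terms. The function $\mathcal L\psi$ is a sum of regular terms multiplied by $\psi$ or $\bar\psi$.*

*Proof.* By (2.5),
$$
\partial_\tau{\rm Im}(\bar\beta q)=\partial_y{\rm Im}(\bar\beta u_\tau)+2\beta_u\,{\rm Im}(\bar u_\tau q).
$$
By (2.6), ${\rm Im}(\bar u_\tau q)=-\frac12\partial_y|q|^2+p_3$. Hence, modulo regular terms,
$$
\Gamma_\tau=-\tfrac12\beta\bar u_\tau=\tfrac i2\beta\bar q_y,\qquad \Gamma_{yy}=-\tfrac12\beta\bar q_y .
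$$
This proves the first statement. Next,
$$
\mathcal L\psi=e^\Gamma\big[\mathcal Lq-2i\Gamma_yq_y+(\mathcal L\Gamma-i\Gamma_y^2)q\big].
$$
The terms of $\mathcal Lq$ that contain derivatives of $q$ are $2\vartheta q_y-i\beta(\bar qq_y+q\bar q_y)$. They cancel against $-2i\Gamma_yq_y=(i\beta\bar q-2\vartheta)q_y$ and $i\beta\bar q_yq$. ∎

**Proposition 2.3.** *For every weight $\omega$ with $\sigma>0$, we have $1+\|q\|_\omega\sim1+\|\psi\|_\omega$ and*
$$
1+\|\psi(\tau)\|_\omega\le\exp\Big(C_\sigma\int_0^\tau m^3\Big)\big(1+\|\psi(0)\|_\omega\big).
$$

*Proof.* Let $v$ be $q$ or $\psi$. Every coefficient $E$ satisfies $E_y=E_1v+E_2\bar v+E_3$, with coefficients $E_j$. We claim that $\|E\|_\omega+\|Ev\|_\omega\lesssim1+\|v\|_\omega$. This is clear for $\sigma\le-1/10$, and (2.4) reduces the case $\sigma$ to the case $\sigma-1/2$. The claim gives the equivalence of norms.

Together with (2.3) and Lemma 2.2, it also gives
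$$
\|\mathcal L\psi\|_\omega+m\|N_y\|_\omega\lesssim m^3(1+\|\psi\|_\omega).
$$
Now take the $L^2$ energy identity for $P_\lambda\psi$, sum with the weights $\omega_\lambda^2$, and use the commutator estimate in (2.3). Gronwall's inequality completes the proof. ∎

## 3. Analysis of the linearized equation

This section proves the following stability estimate, which is used for both theorems.

**Proposition 3.1.** *Let $u$ be a smooth solution of (2.6) and let $\tilde u$ be any smooth function, both satisfying (2.8) on $[0,\tau]$. Then $v=\tilde u-u$ satisfies*
$$
\|v(\tau)\|_2\le Ce^{C\tau}\Big(\|v(0)\|_2+\int_0^\tau\big(\|\tilde u_\tau-\mathcal V(\tilde u)\|_2+|H(\tilde u)-H(u)|+\|v\|_{H^{4/3}}^2\big)\Big),
$$
*where $C$ depends only on $r$ and $M$.*

### 3.1. The adjoint equation

The linearization of (2.6) is
$$
d\mathcal V(u)v=iv_{yy}-Nv_y-2i\beta\,{\rm Re}(\bar qv_y)-2q\,\Pi\partial^{-1}{\rm Im}(Gqv_y)+O_{L^2}(m^2\|v\|_2).
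$$
Also $dH(u)v=2\ell^{-1}\int\rho^{-1}{\rm Re}(\bar qv_y)+O(\|v\|_2)$.

Put $b=\rho\beta$, so that $b_{\bar u}=-\rho\bar G$. For a function $\phi$, define
$$
\eta=\partial^{-1}{\rm Im}(\bar b\phi),\qquad \chi=\partial^{-1}\Pi^*{\rm Re}(\bar q\phi),\qquad\text{where }\ \Pi^*v=v-\rho\frac{\langle v\rangle}{\langle\rho\rangle}.
$$
We study the equation
$$
\phi_\tau-i\phi_{yy}=h_y,\qquad h=-N\phi-2\rho^{-1}\eta_yq+2i\bar G\bar q\chi. \tag{3.1}
$$
If $\phi$ solves (3.1) and $v$ is smooth, integration by parts gives
$$
\frac d{d\tau}{\rm Re}\!\int\bar\phi v={\rm Re}\!\int\bar\phi\,\big(v_\tau-d\mathcal V(u)v\big)-\ell\,\langle{\rm Im}(\bar b\phi)\rangle\,dH(u)v+O(m^2\|\phi\|_2\|v\|_2). \tag{3.2}
$$
The middle term appears because $\eta_y$ omits the mean of ${\rm Im}(\bar b\phi)$.

The good unknown for (3.1) is
$$
w=e^\Gamma(\rho\phi+i\eta q)=e^{-\bar\Gamma}\phi+i\eta\psi .
$$
The map $\phi\mapsto w$ is invertible. Indeed,
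$$
(\rho\eta)_y+\langle{\rm Im}(\bar b\phi)\rangle\,\rho={\rm Im}(\bar be^{-\Gamma}w)
$$
determines the constant $\langle{\rm Im}(\bar b\phi)\rangle$ and the mean-zero function $\eta$ from $w$. In particular $\|w\|_2\sim\|\phi\|_2$.

**Lemma 3.2.** *Equation (3.1) has smooth solutions for smooth data prescribed at any time. They satisfy*
$$
\frac d{d\tau}\|w\|_2^2=4\,{\rm Re}\int q_y\,\phi\,W\,dy+O(m^2\|\phi\|_2^2), \tag{3.3}
$$
*where*
$$
W=\rho G(\zeta-i\chi),\qquad \zeta=\partial^{-1}\big({\rm Im}(\bar q\phi)+\rho^{-1}\eta|q|^2\big).
$$

*Proof.* Write $\equiv$ for equality modulo $O_{L^2}(m^2\|\phi\|_2)$. From (3.1),
$$
\mathcal L\phi\equiv2\vartheta\phi_y-2\rho^{-1}\eta_yq_y+i(\bar\beta\phi_y-\beta\bar\phi_y)q+2i\bar G\bar q_y\chi .
$$
Since $2i\bar\Gamma_y=-i\bar\beta q-2\vartheta$ and $\mathcal L\bar\Gamma$ is regular,
$$
\mathcal L(e^{-\bar\Gamma}\phi)\equiv-2\eta_y\psi_y-ib\psi\bar\phi_y+2i\rho e^\Gamma\bar G\bar q_y\chi. \tag{3.4}
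$$
Next,
$$
\partial_\tau(\bar b\phi)=\partial_y\big(i\bar b\phi_y-i\bar b_y\phi+\bar bh\big)+(\bar b_\tau+i\bar b_{yy})\phi-\bar b_yh,
$$
and $\bar b_\tau+i\bar b_{yy}=-2i\rho Gq_y+O(1+|q|^2)$. Taking imaginary parts and applying $\partial^{-1}$, we find
$$
\mathcal L\eta=b\bar\phi_y-2\partial^{-1}{\rm Re}(\rho Gq_y\phi)+O_{L^2}(m\|\phi\|_2).
$$
By Lemma 2.2, $\mathcal L(i\eta\psi)\equiv i\psi\,\mathcal L\eta+2\eta_y\psi_y$. Adding this to (3.4) cancels the terms with $\psi_y$ and $\bar\phi_y$, and leaves
$$
\mathcal Lw\equiv-2i\psi\,\partial^{-1}{\rm Re}(\rho Gq_y\phi)+2i\rho e^\Gamma\bar G\bar q_y\chi. \tag{3.5}
$$
No derivative of $\phi$ remains, in the displayed or the omitted terms. For smooth $u$, (3.5) is therefore a perturbation of $\mathcal Lw=0$ by an operator bounded on every $H^k$. This proves solvability.

Pair (3.5) with $w$. Since ${\rm Im}(\bar w\psi)=-{\rm Im}(\bar q\phi)-\rho^{-1}\eta|q|^2$, the first term gives the part of (3.3) containing $\zeta$. Since $\rho e^\Gamma\bar w=\rho\bar\phi-i\eta\bar q$, the second gives the part containing $\chi$, plus a multiple of ${\rm Re}\int\bar G\chi\eta\,\partial_y(\bar q^2)$. After integration by parts, this last integral is $O(m^2\|\phi\|_2^2)$. ∎

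### 3.2. The resonant term

Fix an interval $J$ with $|J|\le1$, and normalize $\|\phi\|_{L^\infty(J;L^2)}=1$. Then
$$
\|h\|_2+\|W_y\|_2\lesssim m,\qquad \|h\|_1+\|W\|_\infty\lesssim1 .
$$
Let $\mathcal M$ be the uncentered maximal operator in time, applied to functions extended by zero outside $J$.

**Lemma 3.3.** *For $\tau,\tau'\in J$,*
$$
\|W(\tau)-W(\tau')\|_2\lesssim|\tau-\tau'|^{1/3}\,\mathcal Mm(\tau).
$$

*Proof.* Let $\delta=|\tau-\tau'|$, and let $\Delta$ denote the increment. We first show that, for dyadic $\mu$,
$$
\mu^{-1}\|P_\mu\Delta(\bar q\phi)\|_2\lesssim\delta^{1/3}\mu^{-1/6}\mathcal Mm(\tau). \tag{3.6}
$$
Since $\bar q\phi$ is bounded in $L^{3/2}$, we have $\|P_\mu(\bar q\phi)\|_2\lesssim\mu^{1/6}$. This proves (3.6) when $\delta\mu^2\gtrsim1$.

Otherwise choose a dyadic $\nu\sim(\delta\mu)^{-1}\gg\mu$, and mark with a prime the projection $P_{\le\nu}$ of $q,\phi,g,h$. Only frequencies $\gtrsim\nu$ of $q$ contribute to $P_\mu(\bar q\phi-\bar q'\phi')$. Its $L^2$ norm is thus $\lesssim\mu^{1/2}\nu^{-1/3}$, which is acceptable in (3.6). By (2.9) and (3.1),
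$$
\partial_\tau(\bar q'\phi')=i\partial_y^2(\bar q'\phi')-2i\partial_y(\bar q'_y\phi')+\bar g'_y\phi'+\partial_y(\bar q'h')-\bar q'_yh' .
$$
Bernstein's inequality now gives
$$
\|P_\mu\partial_\tau(\bar q'\phi')\|_2\lesssim\mu^{13/6}+\mu^{3/2}\nu^{2/3}+m\,(\mu^{1/2}\nu^{2/3}+\mu^{7/6})\lesssim m\,\mu^{3/2}\nu^{2/3}.
$$
Integration in time proves (3.6). The same proof applies with $q$ in place of $\phi$. Summing in $\mu$,
$$
\|\Delta(\bar q\phi)\|_{H^{-1}}+\|\Delta|q|^2\|_{H^{-1}}\lesssim\delta^{1/3}\mathcal Mm(\tau).
$$

The other factors in $W$ are more regular. The bounds on $u_\tau$ in $H^{-1}$ and on $\phi_\tau$ in $H^{-2}$ give $\|\Delta u\|_2+\|\Delta\phi\|_{H^{-1}}\lesssim\delta^{1/2}$. Hence $\|\Delta\eta\|_2\lesssim\delta^{1/2}$. The lemma follows by the product rule, because $L^1\subset H^{-1}$ and the factors $b$, $\rho$, $\eta/\rho$ are bounded in $H^1$. ∎

**Lemma 3.4.** *We have*
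$$
\Big|\int_J\int q_y\,\phi\,W\,dy\,d\tau\Big|\lesssim|J|^{1/4}.
$$

*Proof.* Frequencies of $q$ below $1/|J|$ contribute $O(|J|^{1/3})$. For dyadic $\lambda>1/|J|$, let $q_\lambda$ be the positive-frequency part of $P_\lambda q$. The negative part is treated in the same way. Let $\phi_\lambda$ be a smooth projection of $\phi$ whose symbol equals one on $[-4\lambda,-\lambda/4]$ and is supported in $[-8\lambda,-\lambda/8]$. Define $g_\lambda$ and $h_\lambda$ with the projections used for $q$ and $\phi$, respectively.

The product $\partial q_\lambda(\phi-\phi_\lambda)$ has frequencies $\gtrsim\lambda$. These terms contribute at most
$$
C\int_J\sum_\lambda\|q_\lambda\|_\infty\|W_y\|_2\lesssim\int_Jm^2\lesssim|J|^{1/2}.
$$

For the remaining terms, set
$$
c_\lambda=\lambda^{1/3}(\|q_\lambda\|_2+\|g_\lambda\|_2),\qquad d_\lambda=\|\phi_\lambda\|_2+\|h_\lambda\|_2,
$$
so that $\sum(c_\lambda^2+d_\lambda^2)\lesssim m^2$. Divide $J$ into intervals $I$ of length $\sim1/\lambda$. On each of them, (2.2) and Duhamel's formula give
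$$
\|q_\lambda\phi_\lambda\|_{L^2(I\times\mathbb T)}\lesssim\lambda^{-5/6}\Big(\frac1{|I|}\int_Ic_\lambda\Big)\Big(\frac1{|I|}\int_Id_\lambda\Big).
$$
This also holds after translating the two factors independently. Set $m_*=(\mathcal M(\mathcal Mm)^2)^{1/2}$. The Cauchy–Schwarz inequality on each $I$ yields
$$
\int_J\|q_\lambda\phi_\lambda\|_2\,\mathcal Mm\,d\tau\lesssim\lambda^{-1/3}e_\lambda,\qquad e_\lambda:=\int_J\mathcal Mc_\lambda\,\mathcal Md_\lambda\,m_*\,d\tau. \tag{3.7}
$$
By the vector-valued maximal inequality in $L^4(\ell^2)$ [20] and Lemma 2.1,
$$
\sum_\lambda e_\lambda\lesssim|J|^{1/4}\|m\|_{L^4(J)}^3\lesssim|J|^{1/4}.
$$

Extend $W$ to the right of $J$ by its endpoint value, and let $W^\lambda(\tau)$ be its average over $[\tau,\tau+\lambda^{-2}]$. Lemma 3.3 gives
$$
\|W-W^\lambda\|_2+\lambda^{-2}\|\partial_\tau W^\lambda\|_2\lesssim\lambda^{-2/3}\mathcal Mm. \tag{3.8}
$$
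The function $\partial q_\lambda$ is $\lambda$ times an integral of translates of $q_\lambda$ against a kernel bounded in $L^1$. By (3.7) and (3.8), the contribution of $W-W^\lambda$ is $O(e_\lambda)$.

For $W^\lambda$, let $\mathcal Q$ be the bilinear multiplier with symbol $-\xi_1/(\xi_1^2+\xi_2^2)$. Then
$$
\partial q_\lambda\,\phi_\lambda=\partial_\tau\mathcal Q(q_\lambda,\phi_\lambda)-\mathcal Q(\partial g_\lambda,\phi_\lambda)-\mathcal Q(q_\lambda,\partial h_\lambda).
$$
On these frequencies, $\mathcal Q$ is $\lambda^{-1}$ times an integral of products of translates against a kernel bounded in $L^1$. Integrate by parts in time. There are three kinds of terms:

- The term with $\partial_\tau W^\lambda$ is $O(e_\lambda)$, by (3.7) and (3.8).
- The boundary terms are $O(\lambda^{-4/3})$.
- The terms with $g_\lambda$ and $h_\lambda$ are $O(\lambda^{-1/3}\int_Jc_\lambda d_\lambda)$.

Summation over $\lambda>1/|J|$ completes the proof. ∎

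### 3.3. Proof of Proposition 3.1

By Lemmas 2.1, 3.2 and 3.4, the variation of $\|w\|_2^2$ on $J$ is at most $C|J|^{1/4}\sup_J\|w\|_2^2$. If $|J|$ is small in terms of $r$ and $M$, it follows that $\sup_J\|\phi\|_2\lesssim\inf_J\|\phi\|_2$.

The maps $\mathcal V-i\partial_y^2:H^{4/3}\to L^2$ and $H:H^{4/3}\to\mathbb R$ have bounded second derivatives on the convex set (2.8). Therefore
$$
\|v_\tau-d\mathcal V(u)v\|_2+|dH(u)v|\lesssim\|\tilde u_\tau-\mathcal V(\tilde u)\|_2+|H(\tilde u)-H(u)|+\|v\|_{H^{4/3}}^2 .
$$
Integrate (3.2), choosing $\phi=v$ at the final time. The term with $m^2$ is absorbed, since $\int_Jm^2\lesssim|J|^{1/2}$. This proves the estimate on short intervals, and iteration proves it in general. ∎

## 4. Well-posedness at and above the threshold

We prove Theorem 1.1. By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to consider positive times.

*Lifespan.* Fix $r'\in(r,R)$. Since $\|q\|_2\sim\|\psi\|_2$ and $\|e^{\pm\Gamma}\|_{H^1}\lesssim1+\|q\|_2$, the $H^{1/3}$ norms of $q$ and $\psi$ bound each other through a function depending only on $r'$. For smooth data in $\mathcal B$, let $M_1$ bound $\|\psi(0)\|_{H^{1/3}}$. Choose $M'$ so that $\|u\|_\infty\le r'$ and $\|\psi\|_{H^{1/3}}\le2M_1+1$ imply $\|u\|_{H^{4/3}}\le M'/2$.

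While (2.8) holds with $(r',M')$ and $\tau\le1$, we have
$$
\int_0^\tau m^3\lesssim\tau^{1/4},\qquad \|u(\tau)-u(0)\|_\infty\lesssim\tau^{1/4}.
$$
The second bound follows by interpolation between $H^{-1}$ and $H^1$. By Proposition 2.3 and continuity, (2.8) persists on an interval $[0,\tau_0]$ depending only on $r$ and $M$. The same proposition bounds every higher Sobolev norm, so the smooth solution exists on this whole interval. Since $dt/d\tau=\ell^2\sim1$, this proves part 1.

*Differences.* Let $u_0,\tilde u_0\in\mathcal B$ be smooth, and put $\delta=\|u_0-\tilde u_0\|_{H^1}$. By subdividing the segment between them, we may assume that $\delta$ is small in terms of the high norms along that segment.

In the variables $(\tau,y)$ we have $\|v(0)\|_2+|H(\tilde u)-H(u)|\lesssim\delta$. Also
$$
\|v\|_{H^{4/3}}^2\lesssim\|v\|_2^{3/2}\|v\|_{H^6}^{1/2}. \tag{4.1}
$$
Proposition 3.1 and continuity give $\|v(\tau)\|_2\le C\delta$ on $[0,\tau_0]$, with $C=C(r,M)$.

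Both $\ell$ and the right-hand side of (2.7) are Lipschitz in $L^2$ on the set (2.8). For the latter, integrate by parts once. Hence
$$
|t(\tau)-\tilde t(\tau)|+\|X-\tilde X\|_\infty\lesssim\delta .
$$
The $H^1$ bound then gives $\|u(t(\tau))-\tilde u(\tilde t(\tau))\|_{L^2(dx)}\lesssim\delta$. Since $\tilde u_t$ is bounded in $H^{-1}$, the first inequality in (1.2) follows. The second follows by interpolation with $H^{4/3}$.

*Extension.* Let smooth data in $\mathcal B$ converge in $H^s_{\rm per}$. Every element of $\mathcal B\cap H^s_{\rm per}$ is such a limit, by mollification. The transformed data also converge in $H^s$. Their derivatives are therefore bounded in a norm $\|\cdot\|_\omega$ with $\sigma=s-1$ and $\kappa_\lambda\to\infty$.

By Proposition 2.3, the values of all the solutions lie in a compact subset of $H^s$. By Section 2.2, the same holds in the original variables. The solutions are Cauchy in $C_tH^{-1}$ by (1.2), so they converge in $C_tH^s$. The limit depends only on the limiting datum. The equation, the conservation laws and (1.2) pass to the limit. Since the argument applies to every convergent sequence of smooth data, the extension is continuous. ∎

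## 5. Instability below the threshold

We prove Theorem 1.2. Fix an integer $j$ with $j(4-3s)>s$. For large even $n$, put
$$
\varepsilon=n^{-j},\qquad \lambda=\varepsilon^{-3},\qquad \nu=\lambda^2-\lambda .
$$
We work with $n^{-2}f$ in place of $f$. The scaling $u(t,x)\mapsto u(n^2t,nx)$ will restore (1.1). Section 5.1 constructs approximate solutions of (2.6), and Section 5.2 turns them into exact ones.

### 5.1. Approximate solutions

A *profile* is a finite linear combination of monomials $e^{i(k_1\theta_1+k_2\theta_2)}Z^p\bar Z^{p'}$. Such a monomial has *degree* $p+p'$ and *type* $(k_1,k_2,k_3)$, where $k_3=p-p'$. We compute modulo a fixed high degree, with formal power series in $1/n$ whose coefficients are profiles. Smooth functions of $u$ are expanded at $u_*$.

We seek a solution in the form $u=e^{i\omega_0\tau}(U+\partial^{-1}q)$, where
$$
q=\varepsilon Ae^{i\theta_1}+\varepsilon^2Be^{i\theta_2}+\varepsilon^5Se^{-i\theta_1}+\varepsilon^6De^{i(\theta_2-\theta_1)}+\varepsilon^7\mathcal R. \tag{5.1}
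$$
Here and below, the factor $e^{i\omega_0\tau}$ is removed from $q$ and from the equation. The unknowns $U$, $A$ and $S/Z$ depend only on $|Z|^2$, while $B$ and $D$ depend on $Z$ and $\bar Z$. The profile $\mathcal R$ contains all the other nonzero types. We normalize
$$
U(0)=u_*,\qquad A(0)=iA_*,\qquad B(0)=iB_*,\qquad S=Z+O(|Z|^3).
$$
Since $G(u_*)\ne0$, we can fix $A_*,B_*>0$ with $|G(u_*)A_*B_*|^2=8$.

The phases are defined by
$$
\begin{gathered}
Z=Z_0e^{\gamma\tau+i(y-2\nu\tau)},\qquad \theta_1=\lambda y+(\omega_1-\lambda^2)\tau,\\
\partial_y\theta_2=\nu,\qquad \partial_\tau\theta_2=\omega_2-\nu^2-\varepsilon^{-1}\beta_u(U)|A|^2 .
\end{gathered}
$$
The unknown constants $\omega_0,\omega_1,\omega_2$ are real, and $\gamma$ is complex.

**Lemma 5.1.** *Equation (2.6) has a formal solution of the form (5.1), with $\gamma=2+i+O(1/n)$.*

*Proof.* **Step 1: orders of the terms.** A monomial has spatial frequency $\xi=k_1\lambda+k_2\nu+k_3$. On it, $\partial_\tau-i\partial_y^2$ acts as $i\Omega$ plus slow terms, where
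$$
\Omega=\xi^2-k_1\lambda^2-k_2\nu^2-2k_3\nu .
$$
The slow terms are $O(1)$ if $k_2=0$ and $O(\varepsilon^{-1})$ otherwise. For $k_2=0$,
$$
\Omega=(k_1^2-k_1-2k_3)\lambda^2+2k_3(k_1+1)\lambda+k_3^2 .
$$

Let $\beta_0,\beta_u,\beta_{\bar u},G_0$ denote values at $U$. Direct expansion gives
$$
\begin{aligned}
\beta={}&\beta_0+i\varepsilon^4\big(\beta_{\bar u}\bar Ae^{-i\theta_1}-\beta_uAe^{i\theta_1}\big)+O(\varepsilon^7),\\
N={}&-\tfrac12\varepsilon^5{\rm Re}(G_0A^2e^{2i\theta_1})-2\varepsilon^6{\rm Re}(G_0AS)+O(\varepsilon^8),\\
|q|^2={}&\varepsilon^2|A|^2+\varepsilon^4|B|^2+2{\rm Re}\big[\varepsilon^3\bar ABe^{i(\theta_2-\theta_1)}+\varepsilon^6\bar ASe^{-2i\theta_1}\\
&+\varepsilon^7\big(\bar SBe^{i(\theta_1+\theta_2)}+\bar ADe^{i(\theta_2-2\theta_1)}\big)+\varepsilon^8(\bar BD+\bar A\mathcal R)e^{-i\theta_1}\big]+O(\varepsilon^9).
\end{aligned}
$$
The term $n^{-2}\ell^2fu$ is $n^{-2}$ times a sum of four parts: type zero at order $1$, types $(\pm1,0,0)$ at order $\varepsilon^4$, types $(0,0,k_3)$ at order $\varepsilon^7$, and $O(\varepsilon^8)$.

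Write (2.6) as $u_\tau-iu_{yy}=\mathcal N$ and project it onto each type. The orders are as follows, where $o(\varepsilon^l)$ means divisible by $\varepsilon^l/n$.

| type | unknown | size of $\Omega$ | left side | $\mathcal N$ |
|---|---|---|---|---|
| $(0,0,0)$ | $U$ | $0$ | $1$ | $o(1)$ |
| $(1,0,0)$ | $A$ | $0$ | $\varepsilon^4$ | $o(\varepsilon^4)$ |
| $(0,1,k_3)$ | $B$ | $k_3^2$ | $\varepsilon^8$ | $O(\varepsilon^8)$ |
| $(-1,0,1)$ | $S$ | $1$ | $\varepsilon^8$ | $O(\varepsilon^8)$ |
| $(-1,1,k_3)$ | $D$ | $\lambda^3$ | $\varepsilon^3$ | $O(\varepsilon^3)$ |
| other types with $k_2=1$ | $\mathcal R$ | $\lambda^3$ | $\varepsilon^4$ | $O(\varepsilon^7)$ |
| $k_2\ne0,1$ | $\mathcal R$ | $\lambda^4$ | $\varepsilon$ | $O(\varepsilon^3)$ |
| $(0,0,k_3)$, $k_3\neq0$ | $\mathcal R$ | $\lambda^2$ | $\varepsilon$ | $O(\varepsilon^4)$ |
| $k_2=0$, $k_1\ne0$, $2k_3\ne k_1^2-k_1$ | $\mathcal R$ | $\lambda^2$ | $\varepsilon^4$ | $o(\varepsilon^4)$ |
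| $k_2=0$, $k_1^2\ge4$, $2k_3=k_1^2-k_1$ | $\mathcal R$ | $\lambda$ | $\varepsilon^7$ | $O(\varepsilon^8)$ |

In the third row we have cancelled the term $-\varepsilon^7\beta_u|A|^2B$ from both sides. This is the purpose of the last term in $\partial_\tau\theta_2$. For the last row, note that the only types with $k_2=0$ and $|k_1|\ge2$ occurring in $\mathcal N$ before order $\varepsilon^8$ are $(3,0,0)$ and $\pm(2,0,-1)$. None of them belongs to that row.

**Step 2: the limiting system.** Divide each equation by the order of its left side. The resulting system is a power series in $1/n$. Let a dot denote $\gamma Z\partial_Z+\bar\gamma\bar Z\partial_{\bar Z}$, and let $\mathcal K=Z\partial_Z-\bar Z\partial_{\bar Z}$. At $1/n=0$, the system reads
$$
\mathcal R=0,\qquad D=\tfrac i2\beta_0\bar AB,\qquad \dot U+i\omega_0U=0,\qquad \dot A+i(\omega_0+\omega_1)A=0,
$$
together with
$$
\begin{aligned}
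\dot B+i\mathcal K^2B+i(\omega_0+\omega_2)B&=2i\,{\rm Re}(G_0AS)\,B,\\
\dot S+i(1+\omega_0-\omega_1)S&=i\bar G_0\bar A\,[|B|^2]_1 .
\end{aligned} \tag{5.2}
$$
Here $[\,\cdot\,]_1$ is the part with $k_3=1$, and we have already substituted $\mathcal R$ and $D$. The coefficient in the last equation comes from (5.2)'s source term before substitution and the identity (2.5):
$$
-i\big(\beta_0\bar BD+i\beta_{\bar u}\bar A|B|^2\big)=\big(\tfrac12\beta_0^2+\beta_{\bar u}\big)\bar A|B|^2=-\bar G_0\bar A|B|^2 .
$$

Take $U=u_*$, $A=iA_*$ and $\omega_0=\omega_1=\omega_2=0$. Put $\Lambda=iA_*G(u_*)$, and write $B=iB_*(1+b_+Z+\bar b_-\bar Z+\cdots)$. At degree one, (5.2) says that $(b_+,b_-,1)^{T}$ is an eigenvector, with eigenvalue $\gamma$, of
$$
\mathsf A=\begin{pmatrix}-i&0&i\Lambda\\0&i&-i\Lambda\\ i\bar\Lambda B_*^2&i\bar\Lambda B_*^2&-i\end{pmatrix}.
$$
The characteristic equation is
$$
(\gamma+i)(\gamma^2+1)=2i|\Lambda|^2B_*^2=16i .
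$$
Its roots are $2+i$, $-2+i$ and $-3i$, and each eigenvector has a nonzero last component. We choose $\gamma=2+i$.

At degree $p+p'\ge2$, put $\gamma_{pp'}=p\gamma+p'\bar\gamma$. The new coefficients are found by inverting $\gamma_{pp'}-\mathsf A$, $\gamma_{pp'}+ik_3^2$ or $\gamma_{pp'}$. All of these are invertible because ${\rm Re}\,\gamma_{pp'}\ge4$. This solves the limiting system.

**Step 3: higher orders.** At each order in $1/n$, we must solve the linearization of the limiting system with a known profile on the right. The equations for $\mathcal R$ and $D$ are algebraic. The others are triangular in the degree.

- At degree zero we work with profiles $u$ that have real coefficients. Every term of (2.6) then has imaginary coefficients. The equations for $U$, $A$ and $B$ therefore determine real corrections to $\omega_0,\omega_1,\omega_2$.
- At degree one, the corrections to $b_\pm$ and $\gamma$ are determined because the eigenvalue is simple.
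- At higher degrees, we invert the same operators as in Step 2.

Induction on the order completes the construction. ∎

Truncate this solution at a high degree and a high order in $1/n$, and call the resulting function $u^{\rm ap}$. For large $n$, the finitely many types involved have distinct spatial frequencies. The formal operations $\partial^{-1}$ and $\langle\cdot\rangle$ thus agree with the actual ones. By Taylor's theorem, for any given $K'$ we can arrange that
$$
\|u^{\rm ap}_\tau-\mathcal V(u^{\rm ap})\|_{H^1}\le\varepsilon^{K'}\qquad\text{whenever }|Z|\le\varepsilon, \tag{5.3}
$$
for all large $n$. In the same range, (5.1) gives
$$
\|u^{\rm ap}\|_{H^{4/3}}\lesssim1,\qquad \|u^{\rm ap}-e^{i\omega_0\tau}u_*\|_{H^s}\lesssim\varepsilon^{4-3s},\qquad \|u^{\rm ap}\|_{H^l}\lesssim_l\varepsilon^{-6l}. \tag{5.4}
$$
For large $n$, these constants do not depend on the truncation.

### 5.2. Proof of Theorem 1.2

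Fix a large $K$, and set $Z_0=\varepsilon^{K+1}$. Then $|Z|$ reaches $\varepsilon$ at a time $\tau_*\le K\log(1/\varepsilon)$. Let $u$ be the exact solution of (2.6) with $u(0)=u^{\rm ap}(0)$, and put $v=u^{\rm ap}-u$.

As long as $\tau\le\tau_*$ and $\|v\|_{H^{4/3}}$ stays below a small fixed constant, (2.8) holds. Lemma 2.1 and Proposition 2.3 then give $\|u\|_{H^l}\le\varepsilon^{-C(K,l)}$ for every $l$. By (5.3) and the identity $dH\,\mathcal V=0$,
$$
|H(u^{\rm ap})-H(u)|\lesssim\tau_*\,\varepsilon^{K'} .
$$
Proposition 3.1 and (4.1) now give
$$
\sup\|v\|_2\le\varepsilon^{-C(K)}\big(\varepsilon^{K'}+\sup\|v\|_2^{3/2}\big),
$$
where $C(K)$ does not depend on $K'$. Choose $K'$ large in terms of $K$ and $k$. Continuity and interpolation show that $u$ exists on $[0,\tau_*]$ and satisfies
$$
\|v\|_2\le\varepsilon^{K'/2},\qquad \|v\|_{H^{2k}}\le\varepsilon^{10}. \tag{5.5}
$$

Both $\lambda$ and $\nu$ are even, so the translation $y\mapsto y+\pi$ acts on $u^{\rm ap}$ by $Z\mapsto-Z$. At time $\tau_*$, the Fourier coefficient of $u^{\rm ap}$ at the odd frequency $1-\lambda$ has modulus $\sim\varepsilon^9$. Consequently,
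$$
\|u(0,\cdot+\pi)-u(0)\|_2\lesssim\varepsilon^K,\qquad \|u(\tau_*,\cdot+\pi)-u(\tau_*)\|_2\gtrsim\varepsilon^9 .
$$

To return to the variable $x$, note that
$$
X(y+\pi)-X(y)-\frac L2=\frac\ell2\int_y^{y+\pi}\big[\rho(y')-\rho(y'+\pi)\big]dy' .
$$
The inverse map satisfies the analogous identity with $\rho^{-1}$. Together with the $H^1$ bound, these identities give
$$
\|u(\cdot+L/2)-u\|_{L^2(dx)}\sim\|u(\cdot+\pi)-u\|_{L^2(dy)} .
$$
By (5.4), (5.5) and the chain rule, the $H^{2k}$ norm of $u$ in $x$ is at most $\varepsilon^{-C_k}$, with $C_k$ independent of $K$.

Finally, define
$$
u_n(t,x)=u(n^2t,nx),\qquad \tilde u_n(t,x)=u_n\Big(t,x+\frac L{2n}\Big),\qquad t_n=\frac{t(\tau_*)}{n^2}.
$$
Both functions solve (1.1) with the original $f$, and $t_n\lesssim Kn^{-2}\log(1/\varepsilon)\to0$. By (5.4) and (5.5), their $H^s$ distance to $\{e^{i\theta}u_*\}$ is $O(n^s\varepsilon^{4-3s})$ on $[0,t_n]$. This tends to zero by the choice of $j$, and the same bound shows that the data converge to $u_*$.

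Interpolating with the $H^{2k}$ bound and enlarging $C_k$, we obtain
$$
\|u_n(0)-\tilde u_n(0)\|_{H^k}\le\varepsilon^{K/2-C_k},\qquad \|u_n(t_n)-\tilde u_n(t_n)\|_{H^{-k}}\ge\varepsilon^{C_k}.
$$
Choosing $K$ so that $\alpha(K/2-C_k)>C_k$ completes the proof. ∎
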